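\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=2cm]{geometry}
\renewcommand\thesection{\Roman{section}}
\renewcommand\thesubsection{\Alph{subsection}}
\makeatletter\renewcommand\p@subsection{\thesection\,}\makeatother

\begin{document}

\begin{center}
{\LARGE\bf Approaching the shot-noise limit of space gravitational-wave antenna DECIGO by quantum locking with interleaved auxiliary mirrors\par}
\vspace{4mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Optical-spring quantum locking reduces the quantum noise of DECIGO in a narrow band near 0.1~Hz. Its reported signal-to-noise ratio (SNR) for primordial gravitational waves is 79.6 with a local oscillator of finite power, and 141 with ideal homodyne detection. This paper derives a sum rule showing that no stationary arrangement of short sub-cavities, with the same masses and main cavity, reaches an SNR of 181. It then gives a periodically modulated design that exceeds this limit. Each 100~kg auxiliary mirror is divided into four, and the four are read in overlapping time windows, so that the motion of the main mirrors cancels exactly while little shot noise is aliased. With the laser power, finesse range and finite local oscillator of the earlier study, the SNR is at least 276. A version with modulated optical springs in sub-cavities of higher finesse gives at least 314, including their optical loss and detection loss. The shot noise of the main cavity sets a ceiling of 390, which the lossless design approaches arbitrarily closely as its finesse and sampling rate increase. All results are analytic and concern quantum noise only.
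\end{abstract}

\section{INTRODUCTION}

Ground-based interferometers have observed gravitational waves since 2015 \cite{GW}. Primordial gravitational waves from inflation have not yet been detected, and the band around 0.1~Hz is a promising place to look for them. DECIGO is a proposed space antenna for this band, with Fabry--Perot arms 1000~km long \cite{Seto,Kawamura}. For an energy density $\Omega_{\rm GW}=10^{-16}$, its radiation pressure noise must be reduced substantially. Diffraction in the arms limits what can be done with the main beam alone. A recent optimization of a detuned arm with homodyne detection, including diffraction and acceleration noise, found SNRs between 6.24 and 33.4 \cite{Tsuji25}.

Quantum locking \cite{Courty,Courty2} instead measures each main mirror against an auxiliary mirror, using a short sub-cavity. Yamada et al.\ optimized the combination of the signals for DECIGO \cite{Yamada20}. They obtained an SNR of 84.8 with resonant sub-cavities and 214 with optical springs \cite{Yamada21}. Tsuji et al.\ \cite{Tsuji23} removed an approximation from the latter calculation, which lowered it to 141. They then took the local oscillator from the sub-cavity laser, included the accompanying vacuum fluctuations, and obtained 79.6. We know of no higher published values for these parameters.

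However, the sub-cavity light also shakes the auxiliary mirror, and all of these designs cancel that motion near one frequency only. We show that this restriction cannot be removed by further optimization of constant parameters. It can be removed by modulation. Our starting point is the discrete sampling variation measurement \cite{Vyatchanin,DKV,DK02}, in which a modulated homodyne angle cancels the back-action on one mass within one time window; see also \cite{Khalili26}. That technique has been proposed for local meters in interferometers \cite{DK06}. Applied directly to quantum locking, it folds a large amount of main-cavity shot noise into the signal band. We avoid this by interleaving several masses whose windows overlap. We also replace the modulated homodyne angle by a modulated optical spring, which makes the method tolerant of loss. Time-dependent springs have been studied for squeezing and force sensing \cite{Cosco} and for tracking chirped signals \cite{Aronson}. To our knowledge, the interleaved design and the general sum rule given here are new.

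Section~\ref{sec:design} describes the optical design and its two readouts. Section~\ref{sec:signal} derives the noise spectrum of the combined signal and the limit on stationary designs. Section~\ref{sec:eval} specifies the parameters and the evaluation of the SNR, and Section~\ref{sec:result} presents the results and their limitations.

\section{OPTICAL DESIGN}\label{sec:design}

We use a linearized, one-dimensional model with free masses and coherent light. Each beam senses only the length of its own cavity and responds instantaneously. In particular, we neglect the 7.5~Hz pole of the main cavity, which changes its spectra by less than 2\% below 1~Hz. Spectra are one-sided, so white noise $n$ of density $S_n$ satisfies $\mathrm{Var}\int\rho\,n\,dt=\frac12\int\rho^2S_n\,dt$ for any weight $\rho(t)$.

\subsection{Interleaved Quantum Locking}

A light field is written as $\alpha+(q+ip)/\sqrt2$. Here $\alpha^2=P/\hbar\omega_0$ is the photon flux at power $P$, and the quadratures $q,p$ are uncorrelated white noises of unit density. A resonant, lossless cavity of finesse $\mathcal F$ and length change $\ell$ gives the output quadratures and fluctuating force
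\begin{equation}\label{eq:io}
q_{\rm out}=q,\qquad p_{\rm out}=p+\kappa\ell,\qquad F=\hbar\kappa q,\qquad \kappa=2\sqrt2\,k_0G\alpha .
\end{equation}
Here $k_0=2\pi/\lambda$, and $G=(1+r)/(1-r)=[1+(2\mathcal F/\pi)^2]^{1/2}$ for an input mirror of amplitude reflectance $r$.

The main cavity is resonant and is read in the phase quadrature. Its calibrated output is
\begin{equation}\label{eq:main}
V=Lh+x^{(1)}+x^{(2)}+n_0,\qquad S_0\equiv S_{n_0}=\frac{\hbar c\lambda}{16\pi G_0^2P_0},
\end{equation}
where $h$ is the strain, $x^{(1)},x^{(2)}$ are the outward displacements of the two main mirrors, and the subscript 0 on $G$ and $P$ refers to the main cavity. We call a main mirror together with its auxiliary mirrors a station. The two stations are identical, and we omit their label where possible.

Each station has four auxiliary mirrors, $j=0,\dots,3$, of mass $m$. Each forms its own sub-cavity with the main mirror. If $x_j$ is the outward displacement of mirror $j$, the length change of its sub-cavity is $\ell=x_j-x$, and
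\begin{equation}\label{eq:motion}
m\ddot x_j=F-K(t)\,\ell+U(t).
\end{equation}
Here $F$ is the radiation pressure noise and $K$ is the optical spring constant. The force $U$ is the control force after the mean radiation pressure has been balanced. It is recorded and assumed to be known.

The time windows are built from the cubic B-spline \cite{Schoenberg},
\begin{equation}
B(s)=\frac{s^3}{6}\quad(0\le s\le1),\qquad B(s)=\frac{4-12s+12s^2-3s^3}{6}\quad(1\le s\le2),\qquad B(4-s)=B(s),
\end{equation}
with $B=0$ outside $[0,4]$. This function is the convolution of four unit boxes. Direct integration gives
\begin{equation}\label{eq:ints}
\int B''^2ds=\frac83,\qquad \int B\,|B''|\,ds=\frac{386}{405},\qquad \int B^2ds=\frac{151}{315}.
\end{equation}
For a sampling interval $\tau$ and each integer $k$, we define
\begin{equation}
v_k(t)=\tau^2B(t/\tau-k),\qquad w_k(t)=\ddot v_k(t).
\end{equation}
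Window $k$ is assigned to mirror $j=k \bmod 4$. Thus the windows of one mirror follow each other without overlap, while those of different mirrors overlap.

Both $v_k$ and $\dot v_k$ vanish at the ends of the window. Inserting $x=x_j-\ell$, integrating by parts twice and using Eq.~\eqref{eq:motion}, we obtain
\begin{equation}\label{eq:identity}
\int w_kx\,dt=\int\Bigl[\frac{v_k}{m}(F+U)-\Bigl(w_k+\frac{Kv_k}{m}\Bigr)\ell\Bigr]dt .
\end{equation}
This identity holds for every motion of the main mirror and every initial state of the auxiliary mirror. The next two subsections construct an estimate $X_k$ of its right-hand side from the photocurrents of sub-cavity $j$. We describe the error by
\begin{equation}\label{eq:nu}
e_k=\int w_kx\,dt-X_k,\qquad \nu=\frac{4\,\mathrm{Var}(e_k)}{\tau S_0}.
\end{equation}
In both constructions, $e_k$ depends only on the vacuum fluctuations that enter sub-cavity $j$ and its detectors during window $k$. The errors of different windows and stations are therefore independent of each other and of $n_0$.

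\subsection{Modulated Homodyne Detection (Design I)}

Design I uses resonant, lossless sub-cavities, so $K=0$. Each has the homodyne layout of Ref.~\cite{Tsuji23}. A first beam splitter divides the light into a cavity beam of power $P_s$ and a local oscillator of power $P_L>P_s$. With the vacuum at its open port included, the two beams carry independent fluctuations $(q_s,p_s)$ and $(q_L,p_L)$. The local oscillator is shifted in phase by $\xi(t)$ and meets the reflected light at a 50:50 beam splitter. The fluctuations of the sum and difference of the two photocurrents are
\begin{align}
I_+&=\sqrt2\,(\alpha_sq_s+\alpha_Lq_L),\\
I_-&=\sqrt2\,\bigl[(\alpha_Lq_s+\alpha_sq_L)\cos\xi+\bigl(\alpha_L(p_s+\kappa\ell)-\alpha_sp_L\bigr)\sin\xi\bigr].
\end{align}
With $\beta=\alpha_s/\alpha_L<1$, the following combination contains no $q_L$:
\begin{equation}\label{eq:Y}
Y=\frac{I_--\beta I_+\cos\xi}{\sqrt2\,\alpha_L}
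=(1-\beta^2)\frac{F}{\hbar\kappa}\cos\xi+(\kappa\ell+p_s-\beta p_L)\sin\xi .
\end{equation}
The finite local oscillator therefore multiplies the shot noise by $1+\beta^2$, but adds no error to the term containing $F$.

We choose the phase $\xi(t)\in[0,\pi)$ and a real electronic gain $g(t)$ such that
\begin{equation}\label{eq:xi}
g\sin\xi=-\frac{w_k}{\kappa},\qquad g\cos\xi=\frac{\hbar\kappa\,v_k}{(1-\beta^2)\,m},
\end{equation}
and set $X_k=\int(gY+v_kU/m)\,dt$ over the window. This is the variation condition of Refs.~\cite{DKV,DK02}, adapted to Eq.~\eqref{eq:Y}. Comparison with Eq.~\eqref{eq:identity} gives $e_k=\kappa^{-1}\int w_k(p_s-\beta p_L)\,dt$, which contains no radiation pressure noise. From Eq.~\eqref{eq:ints},
\begin{equation}\label{eq:nuI}
\nu_{\rm I}=\frac{16}{3}\,\frac{1+\beta^2}{\kappa^2S_0}
=\frac{16}{3}\,\frac{G_0^2}{G^2}\,\frac{P_0(P_s+P_L)}{P_sP_L}.
\end{equation}

\subsection{Modulated Optical Spring (Design II)}

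Design I subtracts a large force and is sensitive to loss. Design II removes the term containing $\ell$ in Eq.~\eqref{eq:identity} dynamically, so that only a weak force has to be subtracted. We measure time from the start of a window and omit the index $k$. During $t_0\le t\le4\tau-t_0$, with $t_0<\tau$, a detuned beam supplies the spring constant
\begin{equation}\label{eq:K}
K(t)=-m\,w(t)/v(t).
\end{equation}
During the two remaining intervals of length $t_0$, this beam is off and a resonant probe measures $\ell$.

We first calculate the noise of the spring. Let $L_s$ be the sub-cavity length, $T_c$ the power transmittance of its input mirror, and $T_l<T_c$ its round-trip loss. We define $\gamma_1=cT_c/4L_s$, $\gamma_2=cT_l/4L_s$, $\gamma=\gamma_1+\gamma_2$ and $\eta_c=\gamma_1/\gamma$. For a detuning $\Delta$, the cavity field $a$ obeys
\begin{equation}\label{eq:mode}
\Bigl[\gamma-i\Bigl(\Delta+\frac{\omega_0\ell}{L_s}\Bigr)\Bigr]a=\sqrt{2\gamma_1}\,a_{\rm in}+\sqrt{2\gamma_2}\,a_{\rm loss},\qquad a_{\rm out}=\sqrt{2\gamma_1}\,a-a_{\rm in},
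\end{equation}
and exerts the force $\hbar\omega_0|a|^2/L_s$. Linearizing this force for an input power $P$, with $\delta=|\Delta|/\gamma$, gives
\begin{equation}\label{eq:spring}
K=\mathrm{sgn}(\Delta)\,\frac{64\,k_0\eta_cP}{c\,(T_c+T_l)^2}\,\frac{\delta}{(1+\delta^2)^2},\qquad
F=\sqrt{\frac{2\hbar|K|}{\delta}}\,\Bigl(\sqrt{\eta_c}\,q_{\rm in}+\sqrt{1-\eta_c}\,q_{\rm loss}\Bigr).
\end{equation}
We keep $\delta$ fixed, and realize Eq.~\eqref{eq:K} by varying $P$ and the sign of $\Delta$.

The reflected spring light is detected directly, with efficiency $\eta_d$. Back-action cancellation by amplitude detection of light from a detuned cavity was demonstrated in Ref.~\cite{Cripe}. From Eq.~\eqref{eq:mode}, the noise in the reflected amplitude quadrature is
\begin{equation}
\sqrt{\mathcal R}\,q_{\rm in}+\sqrt{1-\mathcal R}\,(q_{\rm loss}\cos\psi+p_{\rm loss}\sin\psi),\qquad
1-\mathcal R=\frac{4\eta_c(1-\eta_c)}{1+\delta^2},
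\end{equation}
where $\cos\psi=(\gamma_1-\gamma_2)/[(\gamma_1-\gamma_2)^2+\Delta^2]^{1/2}>0$. The correlation coefficient of the photocurrent noise with $F$ is therefore at least $(\eta_d\eta_c\mathcal R)^{1/2}$. Let $\hat F_0$ be the best linear estimate of $F$ from this noise. Then
\begin{equation}\label{eq:res}
S_{F-\hat F_0}\le\frac{2\hbar|K|\,\epsilon}{\delta},\qquad \epsilon=1-\eta_d\eta_c\mathcal R .
\end{equation}

The power lost inside the cavity depends on $\ell$, so the rescaled photocurrent is actually $\hat F=\hat F_0+K_1\ell$. The ratio $K_1/K$ is positive and of order $1-\mathcal R$. We have $F-K\ell=\hat F+(F-\hat F_0)-(K+K_1)\ell$, and so we impose Eq.~\eqref{eq:K} on $K+K_1$. This slightly lowers both the power and the noise, and the bounds below remain valid.

The resonant probe uses Eq.~\eqref{eq:Y} with $\xi=\pi/2$. It gives $y=\ell+n$ and an uncorrelated force $F$. Equation~\eqref{eq:mode} with $\Delta=0$ gives $S_nS_F=\hbar^2/\eta_p$, where $\eta_p=\eta_c\eta_d/(1+\beta^2)$. A much weaker resonant beam, in the polarization orthogonal to the spring beam, stays on at all times. It monitors $\ell$ so that feedback can hold the sub-cavity, including while the spring is unstable. We denote its force noise by $F_g$, with density $S_g$.

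The estimate and its error are now
\begin{align}
X_k&=-\int_{\rm ends}wy\,dt+\int_{\rm spring}\frac{v\hat F}{m}\,dt+\int\frac{vU}{m}\,dt,\\
e_k&=\int_{\rm ends}\Bigl(wn+\frac{vF}{m}\Bigr)dt+\int_{\rm spring}\frac{v(F-\hat F_0)}{m}\,dt+\int\frac{vF_g}{m}\,dt .
\end{align}
The three terms of $e_k$ are independent. Near either end, $w=t/\tau$ and $v=t^3/6\tau$, where $t$ is the distance from that end. The first term therefore has variance
\begin{equation}
\frac{S_nt_0^3}{3\tau^2}+\frac{S_Ft_0^7}{252\,m^2\tau^2}=\frac{2\hbar t_0^5}{m\tau^2\sqrt{756\,\eta_p}}
\qquad\text{for}\qquad S_n=\frac{\hbar t_0^2}{m\sqrt{84\,\eta_p}} .
\end{equation}
By Eqs.~\eqref{eq:K} and \eqref{eq:res}, the second term has variance at most $(\hbar\epsilon/m\delta)\int v|w|\,dt$. Using Eq.~\eqref{eq:ints} for this term and for the third, we obtain
\begin{equation}\label{eq:nuII}
\nu_{\rm II}\le\frac{\hbar\tau^2}{mS_0}\biggl[\frac{8}{\sqrt{756\,\eta_p}}\Bigl(\frac{t_0}{\tau}\Bigr)^5+\frac{1544}{405}\,\frac{\epsilon}{\delta}\biggr]+\frac{302}{315}\,\frac{S_g\tau^4}{m^2S_0}.
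\end{equation}
The effect of loss on the spring term is thus divided by the large detuning ratio $\delta$.

\section{SIGNAL PROCESSING}\label{sec:signal}

\subsection{Combining the Signals}

We apply the same window to the main output and subtract the estimates from the two stations:
\begin{equation}\label{eq:Z}
Z_k=\int w_kV\,dt-X_k^{(1)}-X_k^{(2)}=\int w_k\,(Lh+n_0)\,dt+e_k^{(1)}+e_k^{(2)}.
\end{equation}
The motion of the main mirrors has cancelled exactly. This includes the motion caused by the main beam, by all the sub-cavity beams, and by control forces.

Although the apparatus is modulated, $Z_k$ is a stationary sequence with Nyquist frequency $1/2\tau$. Put $\theta=\pi f\tau$. Since $B$ is a fourfold convolution of boxes, the Fourier transform of $w_k$ has modulus $|\tilde w(f)|=4\tau\sin^4\theta/\theta^2$. Sampling folds the spectrum of the filtered shot noise, and the errors $e_k$ contribute white noise. For $0<f<1/2\tau$, the noise spectrum of $Z_k$ is
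\begin{equation}
S_0\sum_{l\in\mathbb Z}|\tilde w(f+l/\tau)|^2+4\tau\,\mathrm{Var}(e_k).
\end{equation}
Dividing by $|\tilde w(f)|^2$ refers this noise to $Lh$:
\begin{equation}\label{eq:S}
S(f)=S_0\bigl[\mathcal A(\theta)+\nu\,\mathcal B(\theta)\bigr],
\end{equation}
\begin{equation}\label{eq:AB}
\mathcal A=\sum_{l\in\mathbb Z}\frac{\theta^4}{(\theta+\pi l)^4}=\frac{\theta^4\,(1-\frac23\sin^2\theta)}{\sin^4\theta},\qquad
\mathcal B=\frac{\theta^4}{16\sin^8\theta}.
\end{equation}
The closed form of $\mathcal A$ follows by differentiating $\sum_l(\theta+\pi l)^{-2}=\sin^{-2}\theta$ twice. Frequencies below the Nyquist frequency keep their positions. For $\tau\le5$~s, the binary foreground below 0.1~Hz is therefore not folded into the analysis band.

The overlap of the windows is essential to this result. For $\tau=2.5$~s, $\mathcal A=1.015$ at 0.1~Hz. A single auxiliary mirror with the same window shape and sampling rate would need windows four times shorter, without overlap. Its shot-noise samples would be independent, and the factor multiplying $S_0$ at 0.1~Hz would be $\frac{32}{3}\mathcal B(\pi/16)\simeq470$.

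\subsection{Limit on Stationary Quantum Locking}\label{sec:sumrule}

For a single oscillator, the trade-off between the depth and width of a sensitivity dip is well known \cite{DK12}. Here we derive a bound for any number of mirrors and sub-cavities with constant parameters.

Collect all mirror positions in a vector $\bm x$ and all detector outputs in $\bm y$. A stationary linear detector with instantaneous optics has the form
\begin{equation}\label{eq:model}
\mathsf M\ddot{\bm x}=-\mathsf K\bm x+\bm F,\qquad \bm y=\mathsf C(\bm x+Lh\,\bm d)+\bm n .
\end{equation}
Here $\mathsf M$ is the positive mass matrix, $\mathsf K$ is a real symmetric matrix of springs, and $\mathsf C$ is real. The vector $\bm d$ moves each station rigidly outward by one half. The main cavity is resonant and all springs act within a station, so $\mathsf K\bm d=0$. The quantity $\mu=\bm d^T\mathsf M\bm d$ is half the total mass of a station. Feedback forces computed from $\bm y$ can be subtracted from the data and are omitted.

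The noises $\bm n$ and $\bm F$ are white and may have arbitrary correlations. For complex vectors $\bm a,\bm b$, let $\Sigma(\bm a,\bm b)$ be the spectral density of $\bm a^\dagger\bm n+\bm b^\dagger\bm F$. It is a Hermitian form with constant coefficients. For a linear quantum meter with a constant symmetric $\mathsf K$, the only nonzero commutators are $[n_\alpha(t),F_{\alpha'}(t')]=-i\hbar\,\mathsf C_{\alpha\alpha'}\delta(t-t')$ \cite{BK,Khalili26}. Positivity of the quantum state then gives the uncertainty relation
\begin{equation}\label{eq:unc}
\Sigma(\bm a,\bm b)\ge2\hbar\,\bigl|\mathrm{Im}(\bm a^\dagger\mathsf C\bm b)\bigr| .
\end{equation}
This model allows arbitrary constant detunings, homodyne angles, local oscillators and losses in the sub-cavities, as well as frequency-independent squeezing of their light.

Write $z=(2\pi f)^2$. Any frequency-dependent combination of the outputs, including that obtained by completing the square \cite{Yamada20,Tsuji23}, is $\bm a(z)^\dagger\bm y$ with the calibration $\bm a^\dagger\mathsf C\bm d=1$. We now show that its noise $S$ obeys
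\begin{equation}\label{eq:sumrule}
\int_0^\infty\frac{dz}{z^2S(z)}\le\frac{\pi\mu}{\hbar}.
\end{equation}

Away from the finitely many resonances, define $\bm b=(\mathsf K-z\mathsf M)^{-1}\mathsf C^T\bm a$. Then $S=\Sigma(\bm a,\bm b)$. The calibration and $\mathsf K\bm d=0$ give $z\,\bm d^T\mathsf M\bm b=-1$. Take a bounded set of frequencies on which $\bm a$, $\bm b$, $1/z$ and $1/S$ are bounded. Let $\phi=1/(z^2S)$ on this set and $\phi=0$ elsewhere, and put $\bm a_1=z\phi\,\bm a$, $\bm b_1=z\phi\,\bm b$. These functions satisfy
\begin{equation}\label{eq:three}
\Sigma(\bm a_1,\bm b_1)=\phi,\qquad \bm d^T\mathsf M\bm b_1=-\phi,\qquad \mathsf C^T\bm a_1=(\mathsf K-z\mathsf M)\bm b_1 .
\end{equation}
We take Fourier transforms with respect to $z$, writing $\tilde{\bm b}(\zeta)=\int\bm b_1e^{i\zeta z}dz$ and similarly $\tilde{\bm a}$. The last relation becomes $\mathsf C^T\tilde{\bm a}=\mathsf K\tilde{\bm b}+i\mathsf M\,d\tilde{\bm b}/d\zeta$. Since $\mathsf K$ is real and symmetric,
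\begin{equation}
\mathrm{Im}(\tilde{\bm a}^\dagger\mathsf C\tilde{\bm b})=-\frac12\frac{dN}{d\zeta},\qquad N(\zeta)=\tilde{\bm b}^\dagger\mathsf M\tilde{\bm b}.
\end{equation}
The Riemann--Lebesgue lemma gives $N\to0$ as $\zeta\to\pm\infty$. By Parseval's identity and Eq.~\eqref{eq:unc},
\begin{equation}
I\equiv\int\phi\,dz=\frac1{2\pi}\int\Sigma(\tilde{\bm a},\tilde{\bm b})\,d\zeta\ge\frac{\hbar}{2\pi}\int\Bigl|\frac{dN}{d\zeta}\Bigr|d\zeta\ge\frac{\hbar}{\pi}N(0).
\end{equation}
On the other hand, the second relation in Eq.~\eqref{eq:three} gives $I=-\bm d^T\mathsf M\tilde{\bm b}(0)$. The Cauchy--Schwarz inequality then gives $I^2\le\mu N(0)\le\pi\mu I/\hbar$, so $I\le\pi\mu/\hbar$. Enlarging the set of frequencies proves Eq.~\eqref{eq:sumrule}.

There is also a limit that applies with or without modulation. The strain enters the data only through $Lh+n_0$, and $n_0$ is independent of the other noises. The data are therefore a degraded copy of those of a detector with noise $S_0$. In particular, $S\ge S_0$.

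\section{EVALUATION}\label{sec:eval}

Table~\ref{tab:par} lists the parameters. The masses, lengths, wavelength and available powers are those of Ref.~\cite{Tsuji23}, and the main finesse is that of Ref.~\cite{Yamada21}. They give $G_0^2=41.53$ and $S_0=7.806\times10^{-38}\ \mathrm{m^2/Hz}$.

\begin{table}[ht]
\centering
\caption{Parameters of the two designs.}\label{tab:par}
\begin{tabular}{llll}
\hline\hline
 & Meaning & Symbol & Value\\
\hline
Common & Main cavity & $L,\ P_0,\ \mathcal F_0$ & 1000 km, 100 W, 10\\
 & Wavelength, sub-cavity length & $\lambda,\ L_s$ & 515 nm, 1 m\\
 & Main mirror, auxiliary mirrors & $M,\ 4m$ & 100 kg, $4\times25$ kg\\
 & Sub-cavity laser power per station & & at most 100 W\\
 & Sampling interval & $\tau$ & 2.5 s\\
\hline
Design I & Finesse & $\mathcal F$ & 100\\
 & Powers for each sub-cavity & $P_s,\ P_L$ & 10 W, 15 W\\
\hline
Design II & Transmittance, round-trip loss & $T_c,\ T_l$ & 588 ppm, 12 ppm\\
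 & Detuning ratio, probe interval & $\delta,\ t_0$ & 100, 0.5 s\\
 & Detection efficiency & $\eta_d$ & 0.99 or 0.95\\
 & Probe to local-oscillator power ratio & $\beta^2$ & 0.01\\
 & Imprecision of the monitor beam & & $10^{-15}\ \mathrm{m/\sqrt{Hz}}$\\
\hline\hline
\end{tabular}
\end{table}

We use the same cross-correlation SNR \cite{Allen} as Refs.~\cite{Yamada21,Tsuji23}, for two identical detectors with unit overlap:
\begin{equation}\label{eq:SNR}
\mathrm{SNR}=\frac{3H_0^2}{10\pi^2}\sqrt T\biggl[\int_{0.1\,\rm Hz}^{1\,\rm Hz}\frac{2\,\Omega_{\rm GW}^2\,df}{f^6\,(S/L^2)^2}\biggr]^{1/2}.
\end{equation}
Here $H_0=70\ \mathrm{km\,s^{-1}Mpc^{-1}}$, $T=3$ years and $\Omega_{\rm GW}=10^{-16}$. With $u=f/f_1$ and $f_1=0.1$~Hz, this becomes
\begin{equation}\label{eq:J}
\mathrm{SNR}=\mathrm{SNR}_0\sqrt J,\qquad J=5\int_1^{10}\frac{du}{u^6}\Bigl(\frac{S_0}{S}\Bigr)^2,\qquad
\mathrm{SNR}_0=\frac{3H_0^2}{10\pi^2}\frac{\Omega_{\rm GW}L^2}{S_0}\sqrt{\frac{2T}{5f_1^5}}=390.0 .
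\end{equation}
Thus $\mathrm{SNR}_0$ is the shot-noise ceiling. For the sampled data, we stop the integral at the Nyquist frequency and assume that the two detectors are sampled synchronously. Signal folded from higher frequencies then adds a positive term to the cross spectrum. We discard that term, which gives a lower bound.

The integral can be bounded without numerical integration, because Eq.~\eqref{eq:S} is convex on $0<\theta\le\pi/2$. For $l<0$, each term of $\mathcal A$ is the fourth power of a positive convex function. For $l>0$, its second derivative is $4\pi l\theta^2(3\pi l-2\theta)/(\theta+\pi l)^6>0$. Also, $(\ln\mathcal B)''=8/\sin^2\theta-4/\theta^2>0$. On any interval, $S$ is therefore at most the larger of its two end values, and for any grid $1=u_0<u_1<\cdots$ up to the Nyquist frequency,
\begin{equation}\label{eq:Jlow}
J\ge\sum_l\frac{u_l^{-5}-u_{l+1}^{-5}}{\max\{S(u_l)/S_0,\ S(u_{l+1})/S_0\}^2}.
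\end{equation}
For the grid $1,1.25,1.5,1.75,2$, the numerators are $0.6723$, $0.1959$, $0.0707$ and $0.0296$, rounded down.

\section{RESULT AND DISCUSSION}\label{sec:result}

We begin with stationary designs, for which $\mu=100$~kg. In terms of $\sigma=S_0/S\le1$, Eq.~\eqref{eq:sumrule} implies
\begin{equation}
\int_1^{10}\frac{2\sigma\,du}{u^3}\le b\equiv\frac{\pi\mu\,(2\pi f_1)^2S_0}{\hbar}=0.0918 .
\end{equation}
The integrand of $J$ is at most $\frac52u^{-3}$ times the integrand here, and this weight decreases with $u$. The resulting upper bound is largest when $\sigma=1$ on $[1,u_*]$ and $\sigma=0$ elsewhere, with $1-u_*^{-2}=b$. Hence
\begin{equation}\label{eq:stat}
\mathrm{SNR}_{\rm stationary}\le\mathrm{SNR}_0\sqrt{1-(1-b)^{5/2}}<181 .
\end{equation}
This is consistent with the values 79.6 and 141 of Ref.~\cite{Tsuji23}. Dividing the auxiliary mass into several mirrors does not evade the bound unless the apparatus is also modulated. The bound does not cover optics with memory on the signal time scale, such as filter cavities \cite{Kimble} of sub-hertz linewidth, or a detuned or squeezed main beam.

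For Design I, $G^2=4053.8$, and Eq.~\eqref{eq:nuI} gives $\nu\le0.911$. For Design II, the finesse is about $10^4$, $\eta_c=0.98$, $\eta_p>0.9$ and $\hbar\tau^2/mS_0=337.8$. The monitor beam has $S_g\le1.24\times10^{-38}\ \mathrm{N^2/Hz}$. With $\eta_d=0.99$ we have $\epsilon\le0.03$, and Eq.~\eqref{eq:nuII}, evaluated with $\eta_p=0.9$, gives
\begin{equation}
\nu\le0.0332+0.3864+0.0096<0.43 .
\end{equation}
With $\eta_d=0.95$ we have $\epsilon\le0.07$ and $\nu\le0.945$.

Design II stays within the available power. Equation~\eqref{eq:spring} gives 7.08~N/m per watt. At any time, two of the four windows have $1\le s\le3$, where $|B''|/B\le6$. In the other two, $|B''|/B=6/s^2$ with $s$ measured from the nearer end, and the two distances add to one. The spring is off for $s<0.2$, so these two windows contribute at most $150+9.4$. Thus $\sum_j|K_j|\le171.4\,m/\tau^2<686$~N/m, which requires less than 97~W. Each probe requires less than 1~mW.

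Equation~\eqref{eq:Z} also holds for a lossy main cavity, since loss changes only $S_0$ and the force on the main mirrors. In the diffraction model of Ref.~\cite{Tsuji25}, $D^2=1-\exp(-2\pi R^2/L\lambda)=0.9526$ for a mirror radius $R=0.5$~m. The reflection coefficient at round-trip phase $\varphi$ is
\begin{equation}
D\Bigl[-r+\frac{(1-r^2)D^4e^{i\varphi}}{1-rD^4e^{i\varphi}}\Bigr].
\end{equation}
The modulus of its derivative at $\varphi=0$ replaces $G_0$. Choosing $r=D^4$, which corresponds to a finesse of about 16, gives $G_0=D^5/(1-D^8)=5.02$. Then $S_0$ increases by a factor of 1.647, $\mathrm{SNR}_0=236.8$, and Design II with $\eta_d=0.99$ has $\nu\le0.261$.

\begin{table}[ht]
\centering
\caption{Upper bounds on $S/S_0$ from Eq.~\eqref{eq:S}, and the lower bounds that follow from Eq.~\eqref{eq:Jlow}. The last column uses the value of $S_0$ that includes diffraction.}\label{tab:res}
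\begin{tabular}{ccc|cccc}
\hline\hline
 & & & I & II, $\eta_d=0.99$ & II, $\eta_d=0.95$ & II, diffraction\\
$f$ (Hz) & $\mathcal A$ & $\mathcal B$ & $\nu=0.911$ & $\nu=0.43$ & $\nu=0.945$ & $\nu=0.261$\\
\hline
0.100 & 1.015 & 0.381 & 1.363 & 1.179 & 1.376 & 1.115\\
0.125 & 1.048 & 0.255 & 1.281 & 1.158 & 1.289 & 1.115\\
0.150 & 1.140 & 0.227 & 1.347 & 1.238 & 1.355 & 1.200\\
0.175 & 1.384 & 0.261 & 1.622 & 1.497 & 1.631 & 1.453\\
0.200 & 2.030 & 0.381 & 2.378 & 2.194 & 2.391 & 2.130\\
\hline
\multicolumn{3}{c|}{$J\ge$} & 0.501 & 0.649 & 0.493 & 0.716\\
\multicolumn{3}{c|}{$\mathrm{SNR}\ge$} & \textbf{276} & \textbf{314} & \textbf{273} & \textbf{200}\\
\hline\hline
\end{tabular}
\end{table}

Table~\ref{tab:res} gives the results. Design I is the direct comparison with Ref.~\cite{Tsuji23}. It has the same total auxiliary mass and laser power, a finesse within the range searched there, and a finite local oscillator with vacuum fluctuations. Its SNR is more than 3.4 times 79.6 and more than 1.9 times the ideal-homodyne value of 141. Design II uses a higher finesse and reaches 314 despite its losses. By Eq.~\eqref{eq:stat}, a stationary design would need more than 640~kg of auxiliary mass per station to match it. Even with diffraction in the main cavity, Design II exceeds the stationary limit for the lossless main cavity of Table~\ref{tab:par}. The gain comes from bandwidth: the noise remains close to $S_0$ from 0.1 to 0.15~Hz, an interval that carries 87\% of the weight in $J$.

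The ceiling itself can be approached. For Design I with $\mathcal F=1000$ and $\tau=1.25$~s, $\nu=0.00911$. Equation~\eqref{eq:S} gives $S/S_0\le1.031$ at both 0.1 and 0.2~Hz, and this interval alone yields $\mathrm{SNR}\ge372$. More generally, $\nu_{\rm I}\to0$ as $\mathcal F\to\infty$, and $\mathcal A\to1$ uniformly in the band as $\tau\to0$. Taking these limits in that order gives $S\to S_0$ throughout the band. Within the lossless model, the main-cavity shot noise is therefore the exact infimum of the noise, for any positive auxiliary mass.

These results have several limitations. First, Design I relies on the lossless assumption of the earlier studies. A detection loss leaves a fraction $1-\eta_d$ of the force noise unmeasured, which adds about $10^6(1-\eta_d)$ or more to $\nu$. Design II is the relevant one when loss is present.

Second, as in Refs.~\cite{Yamada21,Tsuji23}, classical noise is omitted. Forces on the main mirrors cancel, but a white acceleration noise $S_a$ on each auxiliary mirror adds $\frac{302}{315}S_a\tau^4/S_0$ to $\nu$. This equals one at $\sqrt{S_a}=4.6\times10^{-20}\ \mathrm{m\,s^{-2}/\sqrt{Hz}}$. The DECIGO force-noise requirement of $10^{-16}\ \mathrm{N/\sqrt{Hz}}$ \cite{Kawamura} corresponds to an acceleration about twenty times larger for a 100~kg mirror, and at that level classical noise would dominate. Our values are thus quantum-noise limits, and are not directly comparable with those of Ref.~\cite{Tsuji25}.

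Third, we have assumed exact calibration of the modulation and the actuators, and that all four sub-cavities sense the same coordinate of the main mirror. Mirror rotation and the detailed control design remain to be studied. Finally, with $\tau=2.5$~s, the combined signal covers only frequencies below 0.2~Hz.

\section{CONCLUSIONS}

We derived a sum rule that limits stationary quantum locking in DECIGO to an SNR below 181, whatever optical springs and homodyne detectors are used in the sub-cavities. We then showed that four interleaved auxiliary mirrors of the same total mass evade this limit. Their overlapping windows cancel the motion of the main mirrors exactly and give a stationary output with little aliased shot noise. Under the optical constraints for which an SNR of 79.6 had been obtained, this design gives at least 276. With modulated optical springs and a higher sub-cavity finesse, it gives at least 314 including sub-cavity and detection losses, or 200 when diffraction in the main cavity is also included. In each case, the SNR is at least 70\% of the ceiling set by the shot noise of the main cavity.

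\end{document}
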